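# Finitely many names are never enough: the finitization problem in finite dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nominal logics specify first-order logic in finitely many axioms, drawing on an infinite supply of names. With a fixed finite supply of three or more, the usual connectives have no finite axiomatisation. The *finitization problem* of algebraic logic asks whether further connectives could repair this.

We prove that they cannot. Add any finitely many permutation-invariant operations to Tarski's calculus of relations, or to $n$-variable logic with $3\le n<\omega$. No finite set of sound axioms then yields even the valid equations of the original language. The same holds for operations that are equivariant over any countably infinite $\omega$-categorical structure.

The proof rests on a result in model theory. From a Turing machine we compute a sentence that is inconsistent if the machine halts, and has an $\omega$-categorical model if it does not.

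## 1 Introduction

Finitely many equations account for all of propositional logic. It has long been an aim of logicians to do as well for quantifiers.

The difficulty lies with variables. The usual laws for $\forall$ are schemes with side-conditions, and a proof may need many more variables than the statement it proves.

One response is to build names into the ambient logic. Dowek and Gabbay's permissive-nominal logic (PNL) has infinitely many names, and term-formers that bind them. In it they give finite theories of substitution, first-order logic and arithmetic [DG12]. Part of their case for PNL is that such theories could not be finite without this machinery.

An older response is to fix finitely many variables and treat quantifiers as ordinary algebraic operations. This leads to relation algebras and cylindric algebras. Monk showed that their valid equations have no finite basis [Mon64, Mon69].

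Monk's theorems concern particular operations, however, and an algebra with no finite basis can acquire one when operations are added. Perhaps we have just overlooked the right connective: transitive closure, say, or some exotic quantifier.

This is the **finitization problem**. Versions of it were raised by Henkin and Monk [HM74], by Jónsson (see [Bir92]), and by Tarski and Givant [TG87, §3.5]. In its general form [Ném91, MNS97], the new operations need only be *logical* in Tarski's sense [Tar86]: they must commute with all permutations of the individuals.

We solve the problem negatively, for relation algebras and in every finite dimension from three upwards. No choice of logical operations can replace an unbounded supply of names.

#### Technical summary and overview

The relations preserved by a permutation group are closed under *every* logical operation. If the group has finitely many orbits on $n$-tuples, then its invariant $n$-ary relations form a finite algebra, in which finitely many axioms can be checked mechanically.

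We construct equations that are valid when a given machine halts, and fail in such a finite algebra when it does not. A finite axiomatisation would therefore let us enumerate the machines that do not halt.

- Section 2 defines the algebras and their equivariant operations.
- Section 3 specifies a machine by a first-order sentence.
- Section 4 builds an $\omega$-categorical model of that sentence when the machine runs forever (Theorem 4.6). This is the main construction.
- Section 5 turns the sentence into an equation.
- Section 6 proves the main result (Theorem 6.1) and answers the finitization problem (Corollary 6.2).

#### Finitization and undecidability

Biró gave a negative answer for operations that are first-order definable [Bir92]. Madarász, Németi and Sági treated further restricted classes of operations [MNS97]. To our knowledge the general case was open. We assume no definability, additivity or computability of the new operations.

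Deducing non-finite axiomatisability from an undecidable property of finite algebras follows Hirsch and Hodkinson [HH01]. What is new here is that the finite algebras consist of all the invariants of a group, so the argument survives the addition of arbitrary logical operations.

## 2 Algebras of relations

### 2.1 Syntax and semantics

**Definition 2.1.** Suppose $U$ is a nonempty set.

- $\mathsf{Rel}(U)$ is the algebra of all subsets of $U^2$, with the Boolean operations, composition (written $;$), converse, and the identity relation.
- For $3\le n<\omega$, $\mathsf{Cyl}_n(U)$ is the algebra of all subsets of $U^n$, with the Boolean operations and $\exists_0,\dots,\exists_{n-1}$. Here $\exists_iR$ consists of the tuples that agree with some member of $R$ outside place $i$.

We write $1$ for the top element. From now on $\mathfrak B$ is either $\mathsf{Rel}$ or one fixed $\mathsf{Cyl}_n$. An equation in the signature of $\mathfrak B$ is **valid** when it holds in every $\mathfrak B(U)$.

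### 2.2 Permutation actions and equivariance

Permutations of $U$ act on tuples and relations pointwise.

**Definition 2.2.** A group acting on $U$ is **oligomorphic** when it has finitely many orbits on $U^m$ for every $m$. A structure $N$ is **oligomorphic** when $\mathrm{Aut}(N)$ is.

For a countably infinite structure in a countable signature, this is the same as being $\omega$-categorical.

**Definition 2.3.** Suppose $N$ is a structure with carrier $U$. An operation $f$ on $\mathfrak B(U)$ is **$N$-equivariant** when
$$\pi\cdot f(R_1,\dots,R_k)=f(\pi\cdot R_1,\dots,\pi\cdot R_k)\qquad\text{for all }\pi\in\mathrm{Aut}(N).$$
It is **logical** when this holds for every permutation $\pi$ of $U$.

**Example 2.4.** Equality, substitution of variables for variables, fixed-point operators and all generalised quantifiers are logical. Thus cylindric and polyadic set algebras, with or without equality, are expansions of $\mathsf{Cyl}_n(U)$ by logical operations.

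If $N$ is a set with finitely many constants, the $N$-equivariant operations are those supported by the constants, in the nominal sense. Other oligomorphic choices of $N$ are $(\mathbb Q,<)$, the random graph, and the countable atomless Boolean algebra.

**Lemma 2.5.** *Suppose $G\le\mathrm{Aut}(N)$ is oligomorphic. Then the set $\mathrm{Inv}(G)$ of $G$-invariant elements of $\mathfrak B(U)$ is a finite subalgebra, closed under every $N$-equivariant operation.*

*Proof.* An invariant relation is a union of orbits, of which there are finitely many. If $\pi\in G$ fixes $R_1,\dots,R_k$, then by equivariance it fixes $f(R_1,\dots,R_k)$. The operations of $\mathfrak B(U)$ are themselves logical. ∎

## 3 Specifying a machine in first-order logic

### 3.1 Machines and their diagrams

**Definition 3.1.** A **machine** $T$ has a finite alphabet $\Gamma$ containing a marker $\#$, a finite set of states $Q$ containing $q_0$, a halting state $h\notin Q$, and a function
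$$\delta:Q\times\Gamma\to(Q\cup\{h\})\times\Gamma^+.$$
It starts in state $q_0$ with a queue holding just $\#$. In state $q$ it reads and removes the first letter $a$. If $\delta(q,a)=(q',w)$, it then appends $w$ and enters $q'$.

We require $w=b$ if $a\ne\#$, and $w=b\#$ if $a=\#$, where in both cases $b$ is a letter other than $\#$.

So the machine sweeps repeatedly over a word, which gains one letter per sweep.

**Lemma 3.2.** *The set of machines that never halt is not recursively enumerable.*

*Proof.* We simulate a Turing machine started on a blank one-way infinite tape, recording its state in the scanned cell. The first sweep writes the initial cell. After that, two kinds of sweep alternate.

One copies the word and appends a blank. The other writes a dummy letter and then writes the next configuration with a delay of one letter. This is possible because the new content of a cell depends only on that cell and its two neighbours. Dummy letters accumulate on the left and are never changed. We enter $h$ on seeing the Turing machine halt. ∎

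**Definition 3.3.** Call each occurrence of a letter placed in the queue a **cell**. In order of writing, the cells fall into **rows** of lengths $1,2,3,\dots$, each ending in $\#$. Write $(i,j)$ for cell $j$ of row $i$.

The **parent** of a cell is the cell whose reading caused it to be written. Thus $(i,j)$ is the parent of $(i+1,j)$, and $(i,i)$ is also the parent of $(i+1,i+1)$.

**Definition 3.4.** Take ternary relation symbols $C_a$ for $a\in\Gamma$ and $H_q$ for $q\in Q\cup\{h\}$.

Suppose $T$ runs for at least $t$ steps. List all cells written by then, including the $t$ already read. Insert one more item, the **head**, between the read and the unread cells. Say the list has $e$ items.

The **diagram** $\Delta_t$ is a conjunction in variables $v_0,\dots,v_e$, with one conjunct per item.

- If item $l$ is the head and the current state is $q$, its conjunct is $H_q(v_{l-1},v_l,v_e)$.
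- If item $l$ is a cell with letter $a$, its conjunct is $C_a(v_{l-1},v_l,p)$. Here $p$ is the first argument of its parent's conjunct, or $v_0$ for the cell $(1,1)$.

For instance, $\Delta_0$ is $H_{q_0}(v_0,v_1,v_2)\wedge C_\#(v_1,v_2,v_0)$.

### 3.2 The axioms

**Definition 3.5.** Add a unary symbol $B$. Let $\phi_T$ be the conjunction of the universal closures of the following formulas. The letter $a$ ranges over $\Gamma$, and there is one instance of **(Step)** for each transition $\delta(q,a)=(q',b_1\dots b_d)$.

$$
\begin{array}{ll}
\textbf{(Start)} & \neg\Delta_0\\[1ex]
\textbf{(Step)} & C_a(x,x',p)\wedge H_{q'}(x',y,z_d)\wedge\bigwedge_{l=1}^{d}C_{b_l}(z_{l-1},z_l,x)\\
&\qquad\Rightarrow\ \exists u.\,\bigl(H_q(x,u,z_0)\wedge C_a(u,y,p)\bigr)\\[1ex]
\textbf{(B0)} & \exists u.\,B(u)\\
\textbf{(B1)} & B(y)\Rightarrow\exists u.\,\bigl(C_a(y,u,p)\wedge B(u)\bigr)\\
\textbf{(H0)} & B(x)\Rightarrow\exists u.\,H_h(x,u,u)\\
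\textbf{(H1)} & H_h(x,y,z)\Rightarrow\exists u.\,\bigl(H_h(x,u,z)\wedge C_a(u,y,p)\bigr)
\end{array}
$$

### 3.3 Comments on the axioms

The last four axioms build any diagram whose state is $h$. The axiom **(Step)** runs the machine backwards, and **(Start)** says that this never leads to the initial configuration.

**Lemma 3.6.** *Suppose that after $t$ steps the machine is in state $q\ne h$ and is about to read $a$. Then, up to naming of variables,*
$$\Delta_t=\Theta\wedge H_q(x,u,z_0)\wedge C_a(u,y,p),$$
*where $u$ has only the two occurrences shown. Furthermore, $\Delta_{t+1}$ is the conjunction of $\Theta$ with the premise of the corresponding instance of **(Step)**, in which $x',z_1,\dots,z_d$ are new variables.*

Some of $x,y,z_0,p$ may coincide.

*Proof.* The two conjuncts shown are the head and the first unread cell. The queue is never empty, so $u$ is not the last variable. It is also neither $v_0$ nor the first argument of a read cell. Hence it is not a third argument of any conjunct.

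The step moves the head past the cell, whose first argument becomes $x$. It appends the children of that cell, each with third argument $x$, and makes $z_d$ the last variable. Nothing else changes. ∎

**Proposition 3.7.** *If $T$ halts then $\phi_T$ has no model.*

*Proof.* Suppose $T$ enters $h$ after $t$ steps, and $M\models\phi_T$. We satisfy $\Delta_t$ in $M$.

Choose $v_0$ by **(B0)**. Satisfy the read cells from left to right by **(B1)**, noting that the third argument of each already has a value. This gives $B(v_t)$.

By **(H0)** choose the last variable $v_e$ so that $H_h(v_t,v_e,v_e)$. Now satisfy the unread cells from right to left by **(H1)**. Their third arguments were fixed with the read cells. The last application also satisfies the head.

By Lemma 3.6 and **(Step)**, we can then satisfy $\Delta_{t-1},\dots,\Delta_0$ in turn. This contradicts **(Start)**. ∎

## 4 An oligomorphic model

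Until Theorem 4.6, fix a machine $T$ that never halts. Then $\Delta_t$ is defined for all $t$, and never mentions $H_h$ or $B$.

### 4.1 Cutting a diagram

A diagram records the history of the computation as a triangular grid. A few variables can therefore cut off only a small part of it.

**Lemma 4.1.** *Colour each conjunct of $\Delta_t$ red or blue. Suppose at most $m$ variables occur in conjuncts of both colours. Then one colour is used at most $(2m+2)^2$ times.*

*Proof.* Count the head as part of the row of the cell following it. Consecutive items in a row share a variable, and different consecutive pairs give different variables. So at most $m$ rows contain both colours.

Let column $j$ consist of the cells $(i,j)$ present in $\Delta_t$. The cells $(i,j)$ and $(i+1,j)$ share the first argument of $(i,j)$. So at most $m$ columns contain both colours.

Let $\ell$ be the number of completely written rows. There may also be a partial row $\ell+1$. If $\ell\le2m$, the whole diagram has at most $(2m+2)^2$ conjuncts. So suppose $\ell\ge2m+1$.

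One of the rows $\ell-m,\dots,\ell$ has a single colour. Say it is row $i_0$ and is red. Then every single-coloured column $j\le i_0$ is red. Since $i_0\ge m+1$, one of the columns $1,\dots,m+1$ is entirely red. Hence every single-coloured row among $m+1,\dots,\ell$ is red.

A blue cell must therefore lie in a row that has both colours, or has index at most $m$, or is row $\ell+1$. It must also lie in a column that has both colours or has index greater than $i_0$. This leaves at most $2m+1$ rows and $2m+1$ columns. Allowing for the head, there are at most $(2m+1)^2+1$ blue conjuncts. ∎

### 4.2 Safe structures

**Definition 4.2.** Add a binary symbol $<$ to the signature. Call a structure **safe** when:

1. $<$ is a strict linear order;
2. $x<y$ whenever $C_a(x,y,z)$ or $H_q(x,y,z)$ holds, including for $q=h$; and
3. no $\Delta_t$ is satisfiable in it.

Safety is expressed by a set of universal sentences. A single point with empty relations is safe.

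**Lemma 4.3.** *Suppose $M$ is safe, and some elements of $M$ satisfy the premise (if any) of an axiom other than **(Start)**. Then they satisfy its conclusion in some safe extension of $M$.*

*Proof.* Add a new element $u$, with just the tuples that the conclusion requires. For **(Step)** and **(H1)** the premise implies $x<y$, and we place $u$ between $x$ and $y$. In the other cases we place $u$ above all of $M$. Conditions 1 and 2 hold.

Suppose an assignment $g$ satisfies some $\Delta_t$ in the extension. Since $M$ is safe, $g$ sends some variable to $u$.

- *The cases **(B0)** and **(H0)**.* Apart from the order, $u$ occurs only in $B$ or $H_h$. Neither appears in $\Delta_t$, so this is impossible.

- *The case **(B1)**.* Every variable of $\Delta_t$ is the first argument of a conjunct or the third argument of the head. The element $u$ occurs in no such position.

- *The cases **(H1)** and **(Step)**.* The element $u$ is never the second or third argument of a $C$-tuple. Every variable of $\Delta_t$ occurs in one of those positions, except for the second argument of the head. So this variable alone is sent to $u$, and the head and the first unread cell are sent to the two new tuples.

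  For **(H1)** this is impossible, because the state of $\Delta_t$ is not $h$.

  For **(Step)** it shows that the state and next letter at time $t$ are the $q$ and $a$ of this instance. In the notation of Lemma 3.6, $g$ satisfies $\Theta$ in $M$ and sends $x,y,z_0,p$ to the corresponding elements of the premise. That premise holds in $M$. So $\Delta_{t+1}$ is satisfiable in $M$, contradicting safety. ∎

**Definition 4.4.** The **profile** of an $m$-tuple $\bar a$ in a structure records:

- which atomic formulas, including equalities, hold of $\bar a$; and
- which formulas $\exists\bar y.\,\theta(x_1,\dots,x_m,\bar y)$ hold of $\bar a$, where $\theta$ is a conjunction of at most $(2m+2)^2$ atomic formulas.

For each $m$ there are finitely many profiles.

**Lemma 4.5.** *Suppose $A$ and $M$ are safe, and $\bar a$ has the same profile in $A$ as $\bar b$ has in $M$. Then $A$ embeds in a safe extension of $M$ by an embedding that sends $\bar a$ to $\bar b$.*

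*Proof.* The tuples enumerate isomorphic substructures. So we may assume that $\bar a=\bar b$ and that this $m$-tuple enumerates $A\cap M$. Give $A\cup M$ any linear order extending the two given orders. Interpret every other symbol by the union of its two interpretations. Then $A$ and $M$ are substructures, and conditions 1 and 2 hold.

Suppose $g$ satisfies $\Delta_t$ in $A\cup M$. By condition 2 we have $g(v_0)<g(v_1)<\cdots$, so $g$ is injective.

Colour a conjunct red if its image holds in $M$. Otherwise its image holds in $A$, and we colour it blue. A variable that occurs in both colours is sent into $A\cap M$, so there are at most $m$ such variables. By Lemma 4.1, one colour is used at most $(2m+2)^2$ times.

Suppose it is blue. Take the conjunction of the blue conjuncts, and existentially quantify the variables not sent into $A\cap M$. This formula holds of $\bar a$ in $A$, so by equality of profiles it holds in $M$. The quantified variables occur in no red conjunct. Reassigning them to witnesses in $M$ therefore satisfies all of $\Delta_t$ in $M$, a contradiction.

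If the colour is red, the same argument satisfies $\Delta_t$ in $A$. ∎

### 4.3 The model

**Theorem 4.6.** *For every machine $T$: if $T$ halts then $\phi_T$ has no model, and otherwise $\phi_T$ has a countable oligomorphic model.*

*Proof.* The first part is Proposition 3.7. Suppose $T$ never halts.

Every consistent universal theory in a countable signature has a countable existentially closed model [Hod93, §8.2]. So there is a countable safe $M$ such that any existential formula with parameters in $M$ that holds in a safe extension of $M$ already holds in $M$.

By safety $M$ satisfies **(Start)**. By Lemma 4.3 it satisfies the other axioms.

*Claim: if $\bar a$ and $\bar b$ have the same profile in $M$, then for every $c$ there is a $d$ such that $\bar ac$ and $\bar bd$ have the same profile.*

Choose a finite substructure $A\subseteq M$ containing $\bar ac$, together with witnesses for the true formulas in the profiles of $\bar a$ and of $\bar ac$.

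Consider one of the finitely many existential formulas $\chi$ that the profile of $\bar ac$ records as false. No safe extension of $M$ satisfies $\chi(\bar ac)$. By compactness the same is true of the safe extensions of some finite substructure of $M$. Enlarge $A$ to include such a substructure for every $\chi$.

Now $\bar a$ has the same profile in $A$ as in $M$. Also, $\bar ac$ has the same profile in *every* safe extension of $A$ as it has in $M$.

By Lemma 4.5, $A$ embeds in a safe extension of $M$ with $\bar a$ sent to $\bar b$. Since $A$ is finite and $M$ is existentially closed, $A$ embeds in $M$ itself in this way. Take $d$ to be the image of $c$. This proves the claim.

By back-and-forth, tuples with the same profile lie in the same orbit of $\mathrm{Aut}(M)$. There are finitely many profiles of each length, so $M$ is oligomorphic. ∎

**Corollary 4.7.** *From any first-order sentence $\psi$ we can compute a sentence that is unsatisfiable if $\psi$ is, and has a countable oligomorphic model otherwise.*

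*Proof.* Take $\phi_T$ for a machine that searches for a refutation of $\psi$. ∎

## 5 From sentences to equations

### 5.1 Three variables

A pairing function would reduce the number of variables, but no infinite oligomorphic structure has one. We pass to tuples of a fixed length instead.

**Definition 5.1.** Suppose $\phi$ is a relational sentence without equality, written with Boolean connectives and $\exists$, in variables $y_1,\dots,y_k$. Take $k$ at least as large as every arity.

We use three variables $x_0,x_1,x_2$. For $\alpha<\beta$ in $\{0,1,2\}$ and $1\le i,j\le k$, take a binary symbol that is only ever applied to $(x_\alpha,x_\beta)$. Write the resulting atomic formula as either $[\alpha i\sim\beta j]$ or $[\beta j\sim\alpha i]$. For each symbol $R$ of $\phi$, take a unary symbol $R'$ that is only ever applied to $x_0$.

For $\alpha\in\{1,2\}$ and $\beta=3-\alpha$, define a translation that commutes with the Boolean connectives and satisfies:
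$$
\begin{aligned}
R(y_{i_1},\dots,y_{i_r})^\alpha&=\exists x_0.\,\bigl(R'(x_0)\wedge\textstyle\bigwedge_{l\le r}[0l\sim\alpha i_l]\bigr)\\
(\exists y_i.\psi)^\alpha&=\exists x_\beta.\,\bigl(\textstyle\bigwedge_{l\ne i}[\beta l\sim\alpha l]\wedge\psi^\beta\bigr).
\end{aligned}
$$

Let $\phi^*$ be the conjunction of $\forall x_1.\phi^1$ with the universal closures of the following, for all distinct $\alpha,\beta,\gamma$ and all indices:
$$
\begin{array}{ll}
\textbf{(Trans)} & [\alpha i\sim\beta j]\wedge[\beta j\sim\gamma l]\Rightarrow[\alpha i\sim\gamma l]\\
\textbf{(Update)} & \exists x_\gamma.\,\bigl([\gamma i\sim\beta j]\wedge\bigwedge_{l\ne i}[\gamma l\sim\alpha l]\bigr).
\end{array}
$$

**Lemma 5.2.**

1. *If $M\models\phi$, then $\phi^*$ has a model on $M^k$ whose relations are invariant under $\mathrm{Aut}(M)$.*
2. *If $\phi^*$ has a model, then so does $\phi$.*

*Proof.* For part 1, let $[\alpha i\sim\beta j]$ say that entry $i$ of $x_\alpha$ equals entry $j$ of $x_\beta$. Let $R'(x_0)$ say that $R$ holds of the initial entries of $x_0$.

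For part 2, take a model of $\phi^*$ with carrier $V$. Form a graph on the triples $(\alpha,s,i)$ with $s\in V$, divided into three parts according to $\alpha$. For $\alpha\ne\beta$, join $(\alpha,s,i)$ to $(\beta,s',j)$ when $[\alpha i\sim\beta j]$ holds at $x_\alpha=s$ and $x_\beta=s'$. By **(Update)**, every vertex has a neighbour in each of the other two parts.

Vertices in the same component but different parts are adjacent. To see this, take a shortest path between them. By **(Trans)** it alternates between two parts, so it has odd length. Suppose it begins $a,b,a',b'$, and choose a neighbour $c$ of $b$ in the third part. Then **(Trans)** joins $c$ to $a$ and $a'$, hence to $b'$, and finally joins $a$ to $b'$. This shortens the path. So the path has length one.

Let $D$ be the set of components. Each pair $(\alpha,s)$ *names* the tuple in $D^k$ whose entry $i$ is the component of $(\alpha,s,i)$.

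Every component meets every part. So by **(Update)**, if a tuple is named in one part, then the result of resetting any one entry to any value is named in both other parts. Repeating this, every tuple in $D^k$ is named in every part.

Interpret $R$ on $D$ by the initial segments of the tuples named by pairs $(0,s)$ with $R'(s)$. By induction on $\psi$, the formula $\psi^\alpha$ holds of $s$ exactly when $\psi$ holds of the tuple named by $(\alpha,s)$. Hence $D\models\phi$. ∎

### 5.2 Changing the carrier

The next lemma moves our model onto a prescribed structure $N$. For logical operations alone, any bijection between countably infinite carriers would do.

We use Neumann's separation lemma [Neu76]: if all orbits of a group action are infinite, then any finite set can be moved off any given finite set.

**Lemma 5.3.** *Suppose $N$ is an oligomorphic structure with countably infinite carrier $U$. Suppose $K$ acts oligomorphically on a nonempty countable set $V$. Then there are a surjection $f:U\to V$ and an oligomorphic $G\le\mathrm{Aut}(N)$ such that the preimage under $f$ of every $K$-invariant relation is $G$-invariant.*

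*Proof.* Call a finite $A\subseteq U$ *closed* when its pointwise stabiliser in $\mathrm{Aut}(N)$ has only infinite orbits outside $A$.

For any finite $A$, let its *closure* be the union of the finite orbits of its pointwise stabiliser. This is finite because $N$ is oligomorphic. It is closed because its stabiliser has finite index in that of $A$. Again by oligomorphy, its size is bounded in terms of $|A|$.

We construct $f$ with the following property.

> $(*)$ For all closed $A$, finite $X\subseteq U\setminus A$ and $g:X\to V$, some automorphism $\sigma$ fixing $A$ pointwise satisfies $f(\sigma x)=g(x)$ for all $x\in X$.

There are countably many requirements $(A,X,g)$, and we meet them in turn, keeping the domain of $f$ finite at each stage. Use Neumann's lemma to move $X$ off the current domain while fixing $A$, and define $f$ on the image as required. Between stages, define $f$ arbitrarily at the first point of $U$ not yet in its domain. By $(*)$, the resulting $f$ is surjective.

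Let $G$ be the group of those $\sigma\in\mathrm{Aut}(N)$ for which $f\sigma=\tau f$ for some $\tau\in K$. It preserves the preimages of $K$-invariant relations.

Suppose $\bar a$ and $\bar b$ enumerate closed sets, lie in the same $\mathrm{Aut}(N)$-orbit, and satisfy $\tau f(\bar a)=f(\bar b)$ for some $\tau\in K$. We show that they lie in the same $G$-orbit.

Extend $\bar a$ to an enumeration $\bar a\bar c$ of a closed set containing any prescribed point. Choose $\bar d$ with $\bar b\bar d$ in the orbit of $\bar a\bar c$. By $(*)$ we can move $\bar d$, fixing $\bar b$, so that $f(\bar d)=\tau f(\bar c)$. The symmetric step works with $\tau^{-1}$. Back-and-forth gives an automorphism $\sigma$ with $\sigma\bar a=\bar b$ and $f\sigma=\tau f$.

Finally, every $m$-tuple extends to an enumeration $\bar a$ of its closure, of length bounded in terms of $m$. There are finitely many possibilities for the $\mathrm{Aut}(N)$-orbit of $\bar a$ and the $K$-orbit of $f(\bar a)$. So $G$ is oligomorphic. ∎

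### 5.3 The equation of a machine

**Proposition 5.4.** *From a machine $T$ we can compute a term $r_T$ in the signature of $\mathfrak B$ with the following properties.*

1. *If $T$ halts, then $r_T=1$ is valid.*
2. *If $T$ does not halt, then for every countably infinite oligomorphic $N$ there is an oligomorphic $G\le\mathrm{Aut}(N)$ such that $r_T=1$ fails in $\mathrm{Inv}(G)$.*

*Proof.* We take one term variable for each relation symbol of $\phi_T^*$, and arrange that $r_T=1$ holds exactly when $\phi_T^*$ is false.

For $\mathsf{Cyl}_n$, recall that each symbol always occurs with the same arguments. Translate an atomic formula to its term variable, preceded by $\exists_i$ for every place $i<n$ that it does not mention. Translate connectives and quantifiers directly. Let $r_T$ be the complement of the result.

For $\mathsf{Rel}$, read $R'(x)$ as $R'(x,x)$. By [TG87, §3.9], from a three-variable sentence in binary relation symbols one can compute a term $s$ such that, in every structure, the sentence holds exactly when $s=1$. Put $r_T=1\,;(-s)\,;1$.

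Part 1 now follows from Proposition 3.7 and Lemma 5.2(2).

For part 2, take $M$ from Theorem 4.6. Lemma 5.2(1) gives a model of $\phi_T^*$ on $V=M^k$, invariant under the oligomorphic action of $K=\mathrm{Aut}(M)$. Pull its relations back along the surjection of Lemma 5.3. Since $\phi_T^*$ has no equality, we obtain a model of $\phi_T^*$ on the carrier of $N$, with $G$-invariant relations. These give an assignment in $\mathrm{Inv}(G)$ under which $r_T\ne1$. ∎

## 6 No finite axiomatisation

Fix a countably infinite oligomorphic structure $N$ with carrier $U$. Let $\mathfrak B^+$ be any expansion of $\mathfrak B(U)$ by finitely many $N$-equivariant operations. By Lemma 2.5, $\mathrm{Inv}(G)$ is a finite subalgebra of $\mathfrak B^+$ for every oligomorphic $G\le\mathrm{Aut}(N)$.

**Theorem 6.1.** *Suppose $\mathcal C$ is a recursively enumerable class of finite algebras in the signature of $\mathfrak B^+$, containing a copy of each such $\mathrm{Inv}(G)$. Then some valid equation $r=1$, in the signature of $\mathfrak B$ alone, fails in a member of $\mathcal C$.*

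*Proof.* Suppose not. By Proposition 5.4, a machine $T$ then runs forever if and only if $r_T=1$ fails in some member of $\mathcal C$. We can search for such a member, since an equation can be checked in a finite algebra. This contradicts Lemma 3.2. ∎

**Corollary 6.2 (The finitization problem).**

1. *No finite set of equations true in $\mathfrak B^+$ entails all valid equations of $\mathfrak B$. The same holds with universal sentences in place of the finitely many equations.*
2. *Expand $\mathfrak B(V)$, for every nonempty $V$, by logical operations in a fixed finite signature. Call an algebra representable when it embeds in a product of these expansions. Then neither the class of representable algebras nor the variety it generates is finitely axiomatisable, in first-order or in higher-order logic.*

*Proof.* Truth of a first- or higher-order sentence in a finite algebra is decidable. Apply Theorem 6.1 to the class of finite models of the proposed axioms. In part 1 this class contains every $\mathrm{Inv}(G)$ because universal sentences pass to subalgebras. In part 2 take $N$ to be a bare set, so that every $\mathrm{Inv}(G)$ is representable. ∎

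We can also read terms as formulas. A **rule** has finitely many terms as premises and one as conclusion, and may be used in any substitution instance. It is **sound** when every assignment in $\mathfrak B^+$ that gives the premises value $1$ gives the conclusion value $1$. Axiom schemes are rules with no premises.

**Corollary 6.3.** *No finite set of sound rules derives every $r$ for which $r=1$ is a valid equation of $\mathfrak B$.*

*Proof.* Soundness of a rule is a universal sentence. In any algebra satisfying these finitely many sentences, every derivable term has value $1$. Apply Theorem 6.1 to their finite models. ∎

**Corollary 6.4.** *It is undecidable whether a finite relation algebra is isomorphic to an algebra of relations that form a countable oligomorphic structure.*

*Proof.* These algebras satisfy all valid equations and include every $\mathrm{Inv}(G)$. Apply Theorem 6.1 with no added operations. ∎

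## 7 Related work

### 7.1 Finite axiomatisations

The known positive results show why the hypotheses of Section 6 matter.

*Infinitely many names.* Gabbay and Mathijssen axiomatise first-order logic by nominal equations [GM08], and Dowek and Gabbay give a theory of it in PNL [DG12]. A predicate there may depend on any finite number of names. Over an infinite carrier the invariant predicates then form an infinite algebra, so Lemma 2.5 fails.

Sain finitely axiomatises equality-free first-order logic using $\omega$-ary relations, with operations that shift coordinates [Sai00]. This too keeps an infinite supply of variables.

*Pairing.* Tarski proved that relation algebras with a suitable pair of projections are representable [TG87, §8.4]. So constants for the projections of a pairing function allow all valid equations of $\mathsf{Rel}$ to be derived from finitely many axioms. Theorem 6.1 is therefore false if we drop the assumption that $N$ is oligomorphic.

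*Side-conditions.* Venema gives a complete calculus for $n$-variable logic, using a rule that requires a propositional letter to be fresh [Ven95]. Such a rule is not closed under substitution, and lies outside Corollary 6.3.

### 7.2 Negative results in algebraic logic

Johnson extended Monk's theorem to polyadic and diagonal-free algebras [Joh69]. Lemma 5.2 is a version of the familiar device of simulating equality by ordinary relations in the latter. Corollary 6.2 contains the finite-dimensional non-finite axiomatisability results of Monk, Johnson and Biró.

Hirsch and Hodkinson proved that representability of finite relation algebras is undecidable [HH01]. This does not by itself answer the finitization problem, since closing a finite algebra of relations under a logical operation may make it infinite. We avoid that difficulty with algebras of the form $\mathrm{Inv}(G)$, which are the Galois-closed algebras studied by Jónsson [Jón91]. With no added operations, Theorem 6.1 gives another proof of their undecidability theorem.

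### 7.3 Model theory

Cherlin, Shelah and Shi used existentially closed models to obtain $\omega$-categorical structures omitting the homomorphic images of finitely many connected graphs [CSS99]. Hubička and Nešetřil treated infinite families, under a finiteness condition on their pieces [HN15]. Lemma 4.5 and the proof of Theorem 4.6 adapt these methods. Our contribution is a family of obstructions that is both hard to cut and generated by finitely many axioms describing an arbitrary computation.

Lemma 4.3 is a backward-chaining argument of the kind used for existential rules [BLMS11]. Lemma 5.3 is a generic expansion in the manner of Chatzidakis and Pillay [CP98].

## 8 Further remarks, further work

*Why keep the history?* A shorter specification would record only the current queue, as a labelled path. In an oligomorphic model the relations defined by paths form a finite semigroup, so long paths could be pumped. The third arguments of the cells tie each row to the previous one and prevent this. The linear order then stops a diagram from being folded onto a few points.

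*Finding a missing law.* The result is effective. Given finitely many equations $\Sigma$ true in $\mathfrak B^+$, use the recursion theorem to build a machine $T$ that searches for a finite model of $\Sigma$ refuting $r_T=1$. If $T$ ran forever, Proposition 5.4 would supply such a model. So $T$ halts, and $r_T=1$ is a valid equation that does not follow from $\Sigma$.

*What is not covered.* We prove nothing about the finitization problem in infinite dimension. We also do not exclude an axiomatisation of $\mathfrak B^+$ by infinitely many equations in a bounded number of variables. Jónsson excluded this for $\mathsf{Rel}$ itself [Jón91], and it would be interesting to know whether that too survives every logical expansion.

*Summary.* With three or more variables, the laws of quantification cannot be finitely axiomatised by adding logical connectives, however powerful. Nominal logics avoid this obstruction because they can always take another name.
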